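# Sources and Green's theorems for profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Green's indecomposability theorem, the existence of sources, and the conjugacy of finitely generated sources for arbitrary profinite groups. We answer MacQuarrie's question whether finitely generated indecomposable modules for virtually pro-$p$ groups have finitely generated sources: the answer is no over every finite field, and yes over algebraically closed fields. For virtually pro-$p$ groups we prove the Green correspondence with no hypothesis on sources. We show that it fails for general profinite groups.

## 1. Introduction

Let $k$ be a discrete perfect field of characteristic $p$ and let $G$ be a profinite group. A *$G$-module* is a pseudocompact left $k[[G]]$-module, that is, an inverse limit of finite-dimensional modules on each of which an open subgroup acts trivially. For finite $k$ these are the profinite modules. Subgroups and submodules are closed, and homomorphisms are continuous. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$.

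A module $U$ is *admissible* if its module of coinvariants $U_N$ is finite-dimensional for every open normal subgroup $N$. Finitely generated modules are admissible, and the converse holds if $G$ is virtually pro-$p$. A module is *absolutely indecomposable* if it is indecomposable after every finite extension of $k$.

For $H\le G$, the module $U$ is *$H$-projective* if $U\mid W{\uparrow}^G$ for some $H$-module $W$. Equivalently, the natural map $U{\downarrow}_H{\uparrow}^G\to U$ splits. A *vertex* of an indecomposable $U$ is a minimal subgroup $Q$ such that $U$ is $Q$-projective. A *source* is then an indecomposable $Q$-module $S$ with $U\mid S{\uparrow}^G$.

### Previous results

For finite groups the theory is due to Green [G1, G2]. For finite $k$ and finitely generated modules, MacQuarrie [M1] characterized relative projectivity over any profinite group, and proved that vertices exist and are conjugate. Assuming in addition that $G$ is **virtually pro-$p$**, he proved:

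- Green's indecomposability theorem, and a variant for modules that are not absolutely indecomposable [M1, 6.7–6.10];
- the conjugacy of finitely generated sources, when they exist [M1, 5.5];
- the Green correspondence between $G$ and $L\ge N_G(Q)$, provided that $L$ is open or that one considers only modules with a given finitely generated source [M2, Proposition 2.4 and Theorem 1.1].

He left the existence of sources open, even for pro-$p$ groups. His "primary unanswered question" [M1, §5] is whether, for virtually pro-$p$ groups, a finitely generated indecomposable module with vertex $Q$ must be a summand of $W{\uparrow}^G$ for some finitely generated $Q$-module $W$.

To my knowledge these are still the best results. In September 2026, Eisele and MacQuarrie [EM, Remark 3.4] cite the indecomposability theorem and the Green correspondence as proved only for virtually pro-$p$ groups.

### New results

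**Theorem A.** *Let $G$ be any profinite group. Let $H\le G$ contain a normal subgroup $K$ of $G$ with $G/K$ pro-$p$, and let $V$ be an admissible indecomposable $H$-module. Then $V{\uparrow}^G$ is a finite direct sum of copies of one indecomposable module. If $V$ is absolutely indecomposable, so is $V{\uparrow}^G$.*

The hypothesis holds if $H$ is subnormal of possibly infinite $p$-power index, and for every $H$ if $G$ is pro-$p$.

**Theorem B.** *Let $G$ be any profinite group and $U$ an admissible indecomposable $G$-module with vertex $Q$.*

1. *$U$ has a source.*
2. *Any two finitely generated $Q$-modules that are sources of $U$ are conjugate under $N_G(Q)$.*
3. *If $k$ is algebraically closed and $G$ is virtually pro-$p$, then $U$ has a finitely generated source $S$. If moreover $G$ is pro-$p$, then $U\cong S{\uparrow}^G$.*

Let $\mathcal V(G,Q)$ be the set of isomorphism classes of finitely generated indecomposable $G$-modules with vertex $Q$.

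**Theorem C.** *Let $G$ be virtually pro-$p$, let $Q$ be a pro-$p$ subgroup, and let $L$ be any closed subgroup containing $N_G(Q)$. For $V\in\mathcal V(L,Q)$, the module $V{\uparrow}^G$ has exactly one indecomposable summand with vertex $Q$, counted with multiplicity. This defines a bijection $\mathcal V(L,Q)\to\mathcal V(G,Q)$.*

For finite $k$, the construction of this map and the argument for its injectivity are in [M2]. The new point is surjectivity.

**Theorem D.**

1. *Let $k$ be any finite field and $G$ the Heisenberg group over $\mathbb Z_p$. There is a cyclic indecomposable $G$-module with vertex $Q\cong\mathbb Z_p^2$ that is not a summand of $W{\uparrow}^G$ for any finitely generated $Q$-module $W$.*
2. *For the same $G$ and $Q$, and any $k\ne\mathbb F_p$, there is a cyclic indecomposable $G$-module with vertex $Q$ that has both a cyclic source and a source $T$ that is not finitely generated. The module $T$ is absolutely indecomposable with local endomorphism ring, but $T{\uparrow}^G$ is decomposable.*
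3. *There is a profinite group $G$ with a self-normalizing Sylow pro-$p$ subgroup $Q$ such that, for every $k$:*
   - *some cyclic $U\in\mathcal V(G,Q)$ is not a summand of $W{\uparrow}^G$ for any finitely generated $Q$-module $W$;*
   - *for some cyclic $S\in\mathcal V(Q,Q)$, no indecomposable summand of $S{\uparrow}^G$ has vertex $Q$.*

Part 1 answers MacQuarrie's question in its original setting. Part 2 shows that Theorems A and B(2) need their finiteness hypotheses. Part 3 shows that Theorems B(3) and C, and also [M2, Theorem 1.1], are false for general profinite groups.

## 2. Preliminaries

The letters $M,N$ denote open normal subgroups of $G$. For $H\le G$ and an $H$-module $W$, we write $W_N$ for the $(H\cap N)$-coinvariants, regarded as an $HN/N$-module. Then $W=\varprojlim W_N$. We write $Q\le_K D$ if a $K$-conjugate of $Q$ lies in $D$. A map *splits* if it is a split epimorphism.

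We use the following standard facts; see [B], [M1, §2] and [S].

**(F1)** An inverse system of non-empty closed affine subspaces of pseudocompact vector spaces, with continuous affine maps, has non-empty limit. For an inverse system $(A_i)$ of finite-dimensional spaces, the image of $\varprojlim A_i$ in $A_j$ equals the image of $A_i$ for all sufficiently large $i$.

**(F2)** Induction is exact, transitive and left adjoint to restriction. Induction and coinvariants commute with inverse limits, and $(W{\uparrow}^G)_N\cong W_N{\uparrow}_{HN/N}^{G/N}$ naturally. In particular, $W$ is admissible if and only if $W{\uparrow}^G$ is.

**(F3)** Mackey's formula holds when one of the two subgroups is open. For finite-dimensional $X$ there is a natural isomorphism $(W\otimes X){\uparrow}^G\cong W{\uparrow}^G\otimes X$. For open $D$, the map $U{\downarrow}_D{\uparrow}^G\to U$ identifies with $U\otimes k[G/D]\to U$.

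**(F4)** If $H\cap N$ is pro-$p$, then $W_N=0$ implies $W=0$, and $W$ is finitely generated if and only if $\dim W_N<\infty$.

**(F5)** If $Q\le_K DN$ for all $N$, then $Q\le_K D$. If $R\le Q$ and $Q\le_G R$, then $R=Q$.

This section adapts the foundations in [M1] to admissible modules over perfect fields, and adds the tools we need.

### Splitting and limits

If $U$ is admissible, then $\operatorname{Hom}_G(U,W)$ is pseudocompact for every $W$. Indeed, it is the limit of the finite-dimensional spaces $\operatorname{Hom}_G(U,W')$ over the finite-dimensional quotients $W'$ of $W$.

**Lemma 2.1.** *Let $U$ be admissible and let $\varphi:W\to U$ be an inverse limit of maps $\varphi_i:W_i\to U_i$. If each projection $U\to U_i$ factors through $\varphi_i$, then $\varphi$ splits. In particular, $\varphi$ splits if every $\varphi_N$ does.*

*Proof.* The lifts of $U\to U_i$ form a non-empty closed affine subspace of $\operatorname{Hom}_G(U,W_i)$. By (F1) there is a compatible family of lifts, and its limit is a section. ∎

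A *pair* in $U$ consists of a subgroup $H$ and an $H$-submodule $W\subseteq U$. It gives a natural map
$$\mu(H,W):W{\uparrow}_H^G\longrightarrow U.$$
Let $W^{(N)}$ be the image of $W$ in $U_N$. By (F2), $W{\uparrow}^G$ is the limit over $N'\le N$ of the modules $W^{(N)}{\uparrow}_{HN'/N'}^{G/N'}$. The terms with $N'=N$ are cofinal, so
$$W{\uparrow}_H^G=\varprojlim_N W^{(N)}{\uparrow}_{HN/N}^{G/N}.\tag{1}$$

**Lemma 2.2.** *Let $U$ be an admissible $G$-module.*

(a) *$U$ is $H$-projective if and only if $U_N$ is $HN/N$-projective for all $N$, or equivalently for a cofinal family of $N$.*

(b) *Let $(H_i,W_i)$ be a chain of pairs in $U$, with intersection $(H,W)$. If every $\mu(H_i,W_i)$ splits, so does $\mu(H,W)$. If every $\mu(H_i,W_i)$ is an isomorphism, so is $\mu(H,W)$.*

(c) *Let $\varphi:W\to V$ be a map of $H$-modules with $V$ admissible. If $\varphi{\uparrow}^G$ splits, so does $\varphi$.*

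*Proof.* (a) One direction is (F2). For the other, use (1) with $W=U$, and Lemma 2.1.

(b) Fix $N$. Far enough down the chain, $(H_iN/N,W_i^{(N)})=(HN/N,W^{(N)})$. This follows from compactness, (F1), and the finiteness of $G/N$ and $\dim U_N$. Interchanging limits in (1) gives $W{\uparrow}_H^G=\varprojlim_i W_i{\uparrow}_{H_i}^G$. The statement on isomorphisms is now immediate, and the other follows from Lemma 2.1.

(c) For finite groups, a module $X$ is naturally a summand of $X{\uparrow}{\downarrow}$. So the splitting of $\varphi_N{\uparrow}^{G/N}$ implies that of $\varphi_N$. Apply Lemma 2.1. ∎

### Endomorphism rings

Let $U$ be admissible, let $E=\operatorname{End}_G(U)$, and let $\bar E_M$ be the image of $E$ in $\operatorname{End}_G(U_M)$. Then $E=\varprojlim\operatorname{End}_G(U_N)=\varprojlim\bar E_M$. By (F1), for each $M$,
$$\bar E_M=\operatorname{im}\big(\operatorname{End}_G(U_N)\to\operatorname{End}_G(U_M)\big)\quad\text{for all sufficiently small }N.\tag{2}$$

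**Lemma 2.3.** *Let $U\ne0$ be admissible.*

(a) *$U$ is indecomposable if and only if every non-zero $\bar E_M$ is local. In that case $E$ is local. Moreover, whenever $U_M\neq0$, the division algebra $\Delta(U):=E/J(E)$ equals $\bar E_M/J(\bar E_M)$, and $f\in E$ is invertible if and only if $f_M$ is.*

*Now assume that $U$ is indecomposable.*

(b) *Suppose $U_M\ne0$. For all sufficiently small $N$ we have $U_N=X\oplus Y$, where $X$ is indecomposable, $\Delta(X)\cong\Delta(U)$ and $Y_M=0$. If $G$ is virtually pro-$p$, then $U_N$ is indecomposable for all sufficiently small $N$.*

(c) *If $U'$ is admissible and indecomposable and $U_N\cong U'_N$ for all sufficiently small $N$, then $U\cong U'$.*

(d) *$U$ is absolutely indecomposable if and only if $\Delta(U)=k$.*

*Proof.* (a) Suppose $\bar E_M$ is non-zero and not local. Choose an idempotent $\bar e\neq0,1$ in it and a lift $f\in E$. Let $e_N$ be the Fitting projection of $U_N$ onto the part where $f_N$ is invertible, along the part where $f_N$ is nilpotent. The $e_N$ are compatible, so they define an idempotent $e\in E$ with $e_M=\bar e$. Thus $U$ decomposes.

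Conversely, surjections between local rings reflect units and induce isomorphisms of residue division rings. So if all non-zero $\bar E_M$ are local, their limit $E$ is local and has the stated properties.

(b) Take $N$ as in (2), and write $1\in\operatorname{End}_G(U_N)$ as a sum of orthogonal primitive idempotents. Since $\bar E_M$ is local, one of them, say $e$, maps to $1$ and the others map to $0$. Put $X=eU_N$ and $Y=(1-e)U_N$. Then $Y_M=0$ and $\operatorname{End}_G(X)$ maps onto $\bar E_M$. If $G$ is virtually pro-$p$, take $M$ pro-$p$; then $Y=0$ by (F4).

(c) Fix $M$ with $U_M\neq0$. Apply (F1) to the spaces $\operatorname{Hom}_G(U_N,U'_N)$ to obtain $f:U\to U'$ with $f_M$ an isomorphism. Obtain $f':U'\to U$ in the same way. By (a), both $f'f$ and $ff'$ are invertible.

(d) A finite extension $k'/k$ replaces $\bar E_M$ by $k'\otimes\bar E_M$. This is local if $\Delta(U)=k$ and $U_M\ne0$. If $x\in\Delta(U)\setminus k$, take $k'=k(x)$. Since $k'/k$ is separable, $k'\otimes\Delta(U)$ contains a non-trivial idempotent, so $k'\otimes\bar E_M$ is not local. ∎

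We often use the following consequence of locality.

**(L)** Let $U$ be admissible and indecomposable. If a finite sum of maps $W\to U$ splits, then one of them splits. In particular, if $U\mid W_1\oplus\dots\oplus W_r$, then $U\mid W_i$ for some $i$.

By (F4) and Lemma 2.3(a), the Krull–Schmidt theorem holds for finitely generated modules over virtually pro-$p$ groups.

### Vertices

Let $U$ be admissible, indecomposable and $H$-projective. By Lemma 2.2(b) with $W_i=U$, and Zorn's lemma, $H$ contains a vertex of $U$.

**Lemma 2.4.** *Let $U$ be admissible and indecomposable with vertex $Q$, and let $Q,D\le K\le G$. If $W$ is a $D$-projective $K$-module and $U\mid W{\downarrow}_Q{\uparrow}^G$, then $Q\le_K D$.*

*Proof.* The subgroup $D'=D(K\cap N)$ is open in $K$, and $W$ is $D'$-projective. By Mackey's formula and (L), $U$ is $(Q\cap{}^xD')$-projective for some $x\in K$. Minimality gives $Q\le{}^xD'$. Apply (F5). ∎

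Taking $K=G$ and $W=U$, we see that $U$ is $D$-projective if and only if $Q\le_G D$. So vertices are conjugate. They are pro-$p$ groups, because $U$ is projective relative to a Sylow pro-$p$ subgroup by Lemma 2.2(a).

**Lemma 2.5.** *Let $V$ be an admissible $H$-module with $V{\uparrow}^G$ indecomposable. Then $V$ is indecomposable, and each vertex $Q$ of $V$ is a vertex of $V{\uparrow}^G$.*

*Proof.* The first statement is clear. Choose a vertex $R\le Q$ of $V{\uparrow}^G$. For each $N$, the map $V{\uparrow}^G\otimes k[G/RN]\to V{\uparrow}^G$ splits. By (F3) and Lemma 2.2(c), so does $V\otimes k[G/RN]\to V$. Decomposing $G/RN$ into $H$-orbits and using (L), we find that $V$ is $(H\cap{}^g(RN))$-projective for some $g$. Hence $Q\le_G RN$ for all $N$, and $R=Q$ by (F5). ∎

## 3. Proof of Theorem A

Green's theorem [G1] says that, for finite groups over an algebraically closed field, induction from a normal subgroup of index $p$ preserves indecomposability of finite-dimensional modules. We recall a known consequence.

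**Lemma 3.1.** *Theorem A holds for finite $G$.*

*Proof.* There is a subnormal series from $H$ to $G$ with all indices $p$. The isomorphism classes of indecomposable summands of $\bar k\otimes V$ correspond to the simple factors of $\bar k\otimes\Delta(V)$. Since the centre of $\Delta(V)$ is a field, they form one Galois orbit. By Green's theorem, so do the indecomposable summands of $\bar k\otimes V{\uparrow}^G$.

Hence any two indecomposable summands $Z,Z'$ of $V{\uparrow}^G$ acquire a common summand over $\bar k$. If $Z\not\cong Z'$, all composites $Z\to Z'\to Z$ lie in a nilpotent ideal of $\operatorname{End}_G(Z)$. This persists over $\bar k$, a contradiction.

If $\Delta(V)=k$, then $\bar k\otimes V$ is indecomposable, and so is $\bar k\otimes V{\uparrow}^G$. ∎

Now let $G$ be arbitrary. Put $U=V{\uparrow}^G$ and $E=\operatorname{End}_G(U)$, and fix $M$ with $V_M\ne0$. Choose $N$ so small that (2) holds for $U$ and that $V_N=X\oplus Y$ as in Lemma 2.3(b). Then
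$$U_N=X{\uparrow}^{G/N}\oplus Y{\uparrow}^{G/N},\qquad (Y{\uparrow}^{G/N})_M=0.$$
By Lemma 3.1, $X{\uparrow}^{G/N}\cong Z^m$ with $Z$ indecomposable. So $\bar E_M$ is a non-zero quotient of $\operatorname{Mat}_m(\operatorname{End}_G Z)$, and
$$\bar E_M/J(\bar E_M)\cong\operatorname{Mat}_m(\Delta(Z)).\tag{3}$$

If $V$ is absolutely indecomposable, then $\Delta(X)=k$, so $m=1$ and $\Delta(Z)=k$. This holds for every $M$ with $U_M\neq0$. Lemma 2.3 shows that $U$ is absolutely indecomposable.

In general, the surjections between the $\bar E_M$ induce isomorphisms between the simple algebras (3), so $m$ does not depend on $M$. A finite family of non-zero orthogonal idempotents of $E$ remains non-zero in some $\bar E_M$, so it has at most $m$ members. Thus $U$ is a finite direct sum of indecomposable modules.

Let $e_1,e_2$ be the projections onto two of them, and choose $M$ such that their images $\bar e_1,\bar e_2$ are non-zero. Since (3) is simple, $\bar E_M\bar e_2\bar E_M=\bar E_M$. So some element of $e_1Ee_2Ee_1$ maps to $\bar e_1$, and by Lemma 2.3(a) it is an automorphism of $e_1U$. It is a finite sum of maps factoring through $e_2U$, so (L) gives $e_1U\mid e_2U$. Hence $e_1U\cong e_2U$. ∎

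## 4. Sources for arbitrary profinite groups

In this section $U$ is admissible and indecomposable, with vertex $Q$.

**Proof of Theorem B(1).** The map $\mu(Q,U)$ splits. By Lemma 2.2(b) and Zorn's lemma, there is a minimal $Q$-submodule $S\subseteq U$ such that $\mu(Q,S)$ splits. Clearly $S\neq0$. If $S=S_1\oplus S_2$, then some $\mu(Q,S_i)$ splits by (L), so $S_i=S$. Hence $S$ is a source. ∎

For uniqueness we compare two sources by maps rather than by summands.

**Lemma 4.1.** *Let $S,T$ be finitely generated $Q$-modules. Suppose that $U\mid S{\uparrow}^G$ and that $\beta:T{\uparrow}^G\to U$ splits. Then there are $x\in N_G(Q)$ and a $Q$-map $\theta:{}^xS\to T$ such that $\beta\circ(\theta{\uparrow}^G)$ splits.*

*Proof.* Choose $\sigma:U\to S{\uparrow}^G$ and $\gamma:S{\uparrow}^G\to T{\uparrow}^G$ with $\beta\gamma\sigma=1$. Fix $M$ with $U_M\ne0$.

For $N\le M$ and $g\in N_G(QN)$, the subspace $g\otimes T_N$ of $(T{\uparrow}^G)_N$ is a $Q$-submodule. A $Q$-map $\eta:S_N\to g\otimes T_N$ extends to a $G$-map $\tilde\eta:(S{\uparrow}^G)_N\to(T{\uparrow}^G)_N$. Let $C_N$ be the set of $g\in N_G(QN)$ for which there is such an $\eta$ with
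$$\beta_M\,\tilde\eta_M\,\sigma_M\in\operatorname{Aut}_G(U_M).$$
Each $C_N$ is a union of cosets of $N$, hence closed, and $C_{N'}\subseteq C_N$ for $N'\le N$.

We show that $C_N\neq\emptyset$. Put $K=QN$ and $T'=T{\uparrow}^K$. Mackey's formula gives a finite decomposition
$$T{\uparrow}^G{\downarrow}_Q=\bigoplus_{g\in Q\backslash G/K}(g\otimes T'){\downarrow}_{Q\cap{}^gK}{\uparrow}^Q.$$
Decompose the $Q$-map $\gamma|_S$ accordingly. This writes $\gamma=\sum_g\gamma_g$, where $\gamma_g$ factors through a module induced from $Q\cap{}^gK$. By locality, some $\beta\gamma_g\sigma$ is invertible. For this $g$ the module $U$ is $(Q\cap{}^gK)$-projective, so $Q\le{}^gK$. Then $K\le{}^gK$, so $g$ normalizes $K$, and $\gamma_g$ maps $S$ into $g\otimes T'$. Passing to $N$-coinvariants shows that $g\in C_N$.

By compactness there is $g\in\bigcap_N C_N$, and $g$ normalizes $Q$. Now
$$\operatorname{Hom}_Q(S,g\otimes T)=\varprojlim_N\operatorname{Hom}_Q(S_N,g\otimes T_N)$$
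is a limit of finite-dimensional spaces. Take $N$ small and a map $\eta$ witnessing $g\in C_N$. By (F1), some $\zeta:S\to g\otimes T$ has $\zeta_M=\eta_M$. Let $\tilde\zeta:S{\uparrow}^G\to T{\uparrow}^G$ be its extension. Then $(\beta\tilde\zeta\sigma)_M$ is invertible, so $\beta\tilde\zeta\sigma$ is invertible by Lemma 2.3(a).

Put $x=g^{-1}$ and conjugate $\zeta$ by $x$ to get $\theta:{}^xS\to T$. Under the canonical isomorphism $({}^xS){\uparrow}^G\cong S{\uparrow}^G$, the map $\theta{\uparrow}^G$ is $\tilde\zeta$. ∎

**Proof of Theorem B(2).** Suppose that $S,T$ are finitely generated sources that are not conjugate. The sets
$$\{g\in N_G(Q):S_N\cong({}^gT)_N\}$$
are closed and shrink with $N$. Their intersection is empty by Lemma 2.3(c), so they are empty for all sufficiently small $N$. Since $Q$ is pro-$p$, Lemma 2.3(b) lets us fix such an $N$ with $S_N,T_N$ indecomposable and $U_N\ne0$.

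Fix a split map $\beta:T{\uparrow}^G\to U$. Repeated use of Lemma 4.1 gives $Q$-maps
$$\cdots\longrightarrow S_2\longrightarrow S_1\longrightarrow S_0=T$$
such that every composite $S_i{\uparrow}^G\to T{\uparrow}^G\to U$ splits. Here $S_i$ is conjugate to $S$ for odd $i$ and to $T$ for even $i$.

The modules $(S_i)_N$ are indecomposable of bounded dimension, and consecutive ones are not isomorphic. The Harada–Sai lemma [ARS, §VI.1] says that a composite of $2^d-1$ non-isomorphisms between indecomposable modules of length at most $d$ is zero. So $(S_i)_N\to T_N$ is zero for large $i$. Then the surjection $(S_i{\uparrow}^G)_N\to U_N$ is zero, a contradiction. ∎

## 5. Virtually pro-$p$ groups

In this section $G$ is virtually pro-$p$. The first two lemmas follow the classical arguments; compare [M2, §2] for finite $k$.

**Lemma 5.1.** *Let $U\in\mathcal V(G,Q)$ and let $K\ge Q$ be open. Then $U{\downarrow}_K$ has a summand $W\in\mathcal V(K,Q)$ with $U\mid W{\uparrow}^G$.*

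*Proof.* Decompose $U{\downarrow}_K$ into indecomposables. By (L), $\mu(Q,W)$ splits for one of the terms $W$. This map factors through $\mu(K,W)$, so $U\mid W{\uparrow}^G$. By Lemma 2.4, some vertex $D$ of $W$ contains $Q$. On the other hand $W\mid U{\downarrow}_Q{\uparrow}^G{\downarrow}_K$, so Mackey's formula and (L) give $D\le_G Q$. Hence $D=Q$. ∎

**Lemma 5.2.** *Theorem C holds when $L$ is open.*

*Proof.* Let $V\in\mathcal V(L,Q)$. Then $V{\uparrow}^G{\downarrow}_L=V\oplus V'$, where $V'$ is the sum of the terms $g\otimes V$ over the cosets $gL\ne L$. This decomposition is natural in $V$, and $V\mid V{\downarrow}_Q{\uparrow}^L$. So $V'$ is a summand of a finite sum of modules induced from subgroups $L\cap{}^gQ$ with $g\notin L$.

If an indecomposable summand of $V'$ had vertex $Q$, then ${}^xQ\le{}^gQ$ for some $x\in L$ and some such $g$. This would give $g\in xN_G(Q)\subseteq L$. Therefore:

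$(*)$ $V$ is the only indecomposable summand of $V{\uparrow}^G{\downarrow}_L$ with vertex $Q$, and it occurs once.

So exactly one term $U$ in a decomposition of $V{\uparrow}^G$ into indecomposables satisfies $V\mid U{\downarrow}_L$. It has a vertex $R\le Q$. By Mackey's formula, $V$ is $(L\cap{}^gR)$-projective for some $g$, so $R=Q$. By Lemma 5.1 and $(*)$, no other term has vertex $Q$. The map $V\mapsto U$ is injective by $(*)$ and surjective by Lemma 5.1. ∎

The next proposition replaces the hypothesis on sources in [M2].

**Proposition 5.3.** *Let $G$ be pro-$p$ and $U\in\mathcal V(G,Q)$. Suppose that either*

(i) *$H=N_G(Q)$, or*

(ii) *$H=Q$ and $k$ is algebraically closed.*

*Then $U\cong V{\uparrow}_H^G$ for some $V\in\mathcal V(H,Q)$.*

*Proof. Step 1.* Let $K\ge H$ be open, and take $W\in\mathcal V(K,Q)$ from Lemma 5.1. By Theorem A, $W{\uparrow}^G\cong U^m$. In case (i), $m=1$ by Lemma 5.2. In case (ii), $W$ is absolutely indecomposable, so again $m=1$. Thus $U\cong W{\uparrow}^G$.

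*Step 2.* Consider the pairs $(K,W)$ in $U$ such that
$$H\le K,\qquad \mu(K,W)\text{ is an isomorphism},\qquad \mu(Q,W)\text{ splits}.$$
Here $K$ need not be open. The pair $(G,U)$ qualifies. By Lemma 2.2(b) and Zorn's lemma there is a minimal such pair $(K,W)$.

Since $W{\uparrow}^G\cong U$, the module $W$ is admissible, hence finitely generated. Under this isomorphism, $\mu(Q,W)$ is induced from the natural map $W{\downarrow}_Q{\uparrow}^K\to W$. So $W$ is $Q$-projective by Lemma 2.2(c). By Lemma 2.5, $W$ is indecomposable, and a vertex of $W$ inside $Q$ is a vertex of $U$. Hence $W\in\mathcal V(K,Q)$.

Suppose $K\neq H$, and choose a proper open subgroup $K'$ of $K$ containing $H$. Step 1, applied to $K$ and $W$, gives an isomorphism $W'{\uparrow}^K\cong W$ with $W'\in\mathcal V(K',Q)$. Identify $W'$ with the image of $1\otimes W'$ in $W$. Then $\mu(K',W')$ is an isomorphism, and $\mu(Q,W')$ splits because $W'$ is $Q$-projective. This contradicts minimality, so $K=H$. ∎

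**Proof of Theorems B(3) and C.** Let $U\in\mathcal V(G,Q)$. Choose an open normal pro-$p$ subgroup $N_0$, so that $P=QN_0$ is an open pro-$p$ subgroup. By Lemma 5.1, $U\mid W{\uparrow}^G$ for some $W\in\mathcal V(P,Q)$. If $G$ is pro-$p$, take $P=G$ and $W=U$.

If $k$ is algebraically closed, Proposition 5.3(ii) gives $W\cong S{\uparrow}^P$ with $S\in\mathcal V(Q,Q)$. This proves B(3).

For any $k$, Proposition 5.3(i) gives $W\cong V_0{\uparrow}^P$ with $V_0\in\mathcal V(N_P(Q),Q)$. Since $N_P(Q)\le L$, we have $U\mid(V_0{\uparrow}^L){\uparrow}^G$. By (L), $U\mid V{\uparrow}^G$ for some indecomposable summand $V$ of $V_0{\uparrow}^L$. This $V$ is finitely generated and has a vertex $R\le Q$. As $U$ is $R$-projective, $R=Q$. So every $U\in\mathcal V(G,Q)$ is a summand of $V{\uparrow}^G$ for some $V\in\mathcal V(L,Q)$.

The rest follows [M2, §3]. Let $V\in\mathcal V(L,Q)$. For small $N$, the module $(V{\uparrow}^{LN})_N\cong V_N$ is indecomposable. By (F4) and Lemma 2.5, $V{\uparrow}^{LN}\in\mathcal V(LN,Q)$. Lemma 5.2 now shows that $V{\uparrow}^G$ has exactly one indecomposable summand with vertex $Q$. So the map in Theorem C is defined, and it is surjective by the previous paragraph.

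If $V$ and $V'$ have the same image, Lemma 5.2 gives $V{\uparrow}^{LN}\cong V'{\uparrow}^{LN}$ for all small $N$. Then $V_N\cong V'_N$, and $V\cong V'$ by Lemma 2.3(c). ∎

## 6. Proof of Theorem D

### 6.1 Modules for the Heisenberg group

Let $G$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb Z_p$. It has standard generators $a,z,c$, with $c$ central and $aza^{-1}=zc$. The subgroups $Q=\langle a,c\rangle$ and $B=\langle z,c\rangle$ are normal and isomorphic to $\mathbb Z_p^2$. Put $t=c-1$.

For $f=1+f_1t+\cdots\in k[[t]]$, let $S_f$ be the $Q$-module $k[[t]]$ on which $c$ acts as $1+t$ and $a$ acts as $f$. Then $S_f{\uparrow}^G$ is free of rank one over $k[[B]]$ on $e=1\otimes1$, and
$$a\cdot(\lambda e)=(a\lambda a^{-1})\,f\,e\qquad(\lambda\in k[[B]]).\tag{4}$$

**Lemma 6.1.** *If $f_1\notin\mathbb F_p$, then $S_f$ and $S_f{\uparrow}^G$ are indecomposable with vertex $Q$.*

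*Proof.* Non-zero cyclic modules for pro-$p$ groups are indecomposable by (F4). By Lemma 2.5 it suffices to show that $S_f$ is not $R$-projective when $R$ has index $p$ in $Q$.

Such an $R$ contains some $a^ic^j$ with $0\le i,j<p$, not both zero. This element acts as $1+(if_1+j)t+\cdots$, and $if_1+j\ne0$. So $(S_f)_R=k$, which is not projective over $Q/R$. Apply Lemma 2.2(a). ∎

### 6.2 Proof of D(1)

We construct a source over $\bar k$ on which Frobenius acts like conjugation by a group element. Its induced module then descends to $k$, although the source is not defined over any finite field.

Let $k=\mathbb F_q$, and let $\Phi$ raise coefficients in $\bar k$ to the $q$-th power. Put $\phi_0=1$ and choose $\phi_n\in\bar k$ recursively with $\phi_n^q-\phi_n=\phi_{n-1}$. Then $\phi(X)=\sum\phi_nX^n$ solves the Lang equation
$$\Phi(\phi)=(1+X)\phi.$$
For $b\in B$ put $[b]=\phi(b-1)$. This is a unit of $\bar k[[B]]$, and $\Phi[b]=b[b]$.

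Take $f=[c]^{-1}$, and form $S_f$ and $\bar U=S_f{\uparrow}^G$ over $\bar k$. Since $f_1=-\phi_1\notin k$, the module $\bar U$ has vertex $Q$. Put $u=[z]e$. By (4),
$$au=hu,\qquad h=[zc]\,[z]^{-1}[c]^{-1}.$$
We have $\Phi(h)=h$, so $h\in k[[B]]$. Hence
$$U=k[[B]]\,u\subseteq\bar U$$
is compact and stable under $B$ and $a$, and therefore under $G$. It is a cyclic profinite $k[[G]]$-module, so it is indecomposable.

Let $N=\langle a^{p^n}\rangle B^{p^n}$ be the kernel of reduction modulo $p^n$. The $B^{p^n}$-coinvariants of $U$ and $\bar U$ are $k[B/B^{p^n}]u$ and $\bar k[B/B^{p^n}]u$. Taking cokernels of $a^{p^n}-1$ gives
$$\bar k\otimes U_N\cong\bar U_N.$$
Relative projectivity of a finite-dimensional module is unaffected by extending the field, since it amounts to the solvability of linear equations. By Lemma 2.2(a), $U$ has vertex $Q$.

Suppose that $U\mid W{\uparrow}^G$, where $W$ is a $k[[Q]]$-module with $d$ generators. The cyclic module $(S_f)_N=\bar k[t]/(t^{p^n})$ is a summand of $\bar U_N{\downarrow}_Q$. Since $Q$ is normal, Mackey's formula and (L) give
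$$(S_f)_N\mid\bar k\otimes{}^gW_N\quad\text{for some }g\in G.$$
The right side is defined over $k$. So it also has as summands all the Galois conjugates $(S_{\Phi^if})_N$, where $\Phi^if=(1+t)^{-i}f$.

An isomorphism between two of these is $\bar k[t]$-linear and commutes with $a$. It therefore forces the two series to agree modulo $t^{p^n}$. The element $1+t$ has order $p^n$ modulo $t^{p^n}$, so we obtain $p^n$ pairwise non-isomorphic indecomposable summands. Each has non-zero $Q$-coinvariants, so $d\ge p^n$. This holds for every $n$, a contradiction. ∎

### 6.3 Proof of D(2)

Choose $\omega\in k\setminus\mathbb F_p$, and put $f=1+\omega t$ and $U=S_f{\uparrow}^G$. By Lemma 6.1, $U$ has vertex $Q$ and cyclic source $S_f$.

Put $\Lambda=k[[t]]$. Identify $U$ with the module of $\Lambda$-valued measures on $\mathbb Z_p$, so that $z^ie$ is the point mass $\delta_i$. The ring $C(\mathbb Z_p,\Lambda)$ of continuous functions acts on $U$ by multiplication. By (4), $a$ acts as the injective function $\chi(i)=(1+t)^if$.

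We claim that
$$\{\xi\in U:a\xi=\chi(i)\xi\}=\Lambda\delta_i.\tag{5}$$
On a clopen set $Y$ not containing $i$, the function $\chi-\chi(i)$ has bounded $t$-adic valuation. So it divides $t^r1_Y$ for some $r$. As $U$ has no $t$-torsion, any $\xi$ in the left side satisfies $1_Y\xi=0$. This proves (5).

Choose a $k$-valued measure $\nu$ with $1_Y\nu\ne0$ for every non-empty clopen $Y$. For example, give $\mathbb Z_p$ mass $1$, and whenever a ball has mass $v$, give its $p$ maximal proper sub-balls the masses $v-1,1,0,\dots,0$. Define
$$T=\{\xi\in U:\ \xi\bmod t\in k\delta_0+k\nu\}.$$
This is a closed $Q$-submodule, because $Q$ acts trivially on $U/tU$.

Let $\psi\in\operatorname{End}_Q(T)$. By (5), $\psi(t\delta_i)=\lambda'(i)\delta_i$ for a function $\lambda':\mathbb Z_p\to\Lambda$. Taking total masses shows that $\lambda'$ is continuous. The $\Lambda$-span of the point masses is dense, so $\psi(t\xi)=\lambda'\xi$ for all $\xi\in U$.

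For $i\ne0$ we have $\delta_i\notin k\delta_0+k\nu$, so $\lambda'(i)\in t\Lambda$. By continuity this also holds for $i=0$. Thus $\lambda'=t\lambda$ with $\lambda$ continuous, and $\psi$ is multiplication by $\lambda$.

The reduction $\bar\lambda:\mathbb Z_p\to k$ is locally constant. Since $\psi$ preserves $T$, we have $(\bar\lambda-\alpha)\nu\in k\delta_0$ for some $\alpha\in k$. If $\bar\lambda\neq\alpha$, then $\bar\lambda-\alpha$ is a non-zero constant on some ball avoiding $0$, contrary to the choice of $\nu$. So $\bar\lambda$ is constant. Conversely, every continuous function that is constant modulo $t$ preserves $T$. Hence
$$\operatorname{End}_Q(T)=k+t\,C(\mathbb Z_p,\Lambda).$$
This ring is local and remains so after finite extension of $k$. So $T$ is absolutely indecomposable.

Since $T$ contains $\Lambda\delta_0=S_f$, the map $\mu(Q,T)$ splits, and $T$ is a source of $U$. The quotient $T/t^2U$ is infinite-dimensional, and $Q^p$ acts trivially on it. So $T$ is not admissible, and neither is $T{\uparrow}^G$. Therefore $T$ is not finitely generated, and $U$ is a proper summand of $T{\uparrow}^G$. ∎

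### 6.4 Proof of D(3)

Let $E$ be the additive group of $\mathbb F_{p^p}$, let $A$ be the multiplicative group of elements of norm $1$ over $\mathbb F_p$, and let $C$ be the Galois group, of order $p$. Put
$$\Gamma=E\rtimes(A\rtimes C),\qquad P=E\rtimes C.$$
For $p=2$ we have $\Gamma=S_4$. We record three properties.

- $A$ is a non-trivial $p'$-group, and $C$ acts freely on $A\setminus\{1\}$ because $A\cap\mathbb F_p=\{1\}$. So $P$ is a self-normalizing Sylow $p$-subgroup of $\Gamma$. It is not cyclic.
- $[E,A]=E$, so $H^1(\Gamma,k)=\operatorname{Hom}(\Gamma,k)$ is one-dimensional.
- $E$ is free of rank one over $\mathbb F_pC$, by the normal basis theorem.

Put $G=\Gamma^{\mathbb N}$ and $Q=P^{\mathbb N}$. Then $Q$ is a Sylow pro-$p$ subgroup and $N_G(Q)=Q$. Let $N_n$ be the kernel of the projection of $G$ onto its first $n$ factors.

We use two general observations about a finite-dimensional module $X$ for a finite group $F$.

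First, suppose that the coinvariants $X_F$ are one-dimensional, with quotient map $\epsilon:X\to k$. Then
$$X^{\otimes\infty}=\varprojlim\,(X^{\otimes n},\,1\otimes\epsilon)$$
is an $F^{\mathbb N}$-module. Its coinvariants under the factors after the $n$-th are $X^{\otimes n}$. If $X$ is cyclic, choose a generator $x$ with $\epsilon(x)=1$; then $(x^{\otimes n})_n$ generates $X^{\otimes\infty}$.

Second, if $p\nmid\dim X$, then $X$ is not projective relative to a subgroup $R$ of index divisible by $p$. Otherwise Higman's criterion gives $1=\operatorname{Tr}_R^F(\alpha)$ for some $R$-endomorphism $\alpha$, and taking ordinary traces gives $\dim X=0$ in $k$.

**The module $U$.** Let $\Omega$ be the kernel of the projective cover of the trivial $k\Gamma$-module. It is absolutely indecomposable, and $\dim\Omega\equiv-1\pmod p$. For simple $Z$ we have $\operatorname{Hom}_\Gamma(\Omega,Z)\cong H^1(\Gamma,Z)$. In particular, $\Omega_\Gamma$ is one-dimensional.

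If $Z$ is simple and non-trivial, then $E$ acts trivially on $Z$ and $Z^A=0$. Hence $H^1(AC,Z)=0$, and inflation–restriction embeds $H^1(\Gamma,Z)$ in $\operatorname{Hom}_{AC}(E,Z)$. The latter has dimension at most $\dim Z$, since $E$ is a cyclic module. Thus
$$\dim\operatorname{Hom}_\Gamma(\Omega,Z)\le\dim\operatorname{Hom}_\Gamma(k\Gamma,Z)$$
for every simple $Z$, and so $\Omega$ is cyclic.

Put $U=\Omega^{\otimes\infty}$, a cyclic $G$-module. Each $U_{N_n}=\Omega^{\otimes n}$ is indecomposable, because its endomorphism ring is a tensor power of a local algebra with residue field $k$. So $U$ is indecomposable. The dimensions of the $U_{N_n}$ are prime to $p$, so $U$ has vertex $Q$ by Lemma 2.2(a).

Suppose $U\mid W{\uparrow}^G$ for a $Q$-module $W$. The augmentation ideal $I$ of $kP$ is an absolutely indecomposable summand of $\Omega{\downarrow}_P$. Hence $I^{\otimes n}$ is an indecomposable summand, of dimension prime to $p$, of
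$$W_{N_n}{\uparrow}^{\Gamma^n}{\downarrow}_{P^n}.$$
Since $P^n$ is self-normalizing, this module is the sum of $W_{N_n}$ and modules induced from proper subgroups of $P^n$. Therefore $I^{\otimes n}\mid W_{N_n}$. But $\dim I_P=\dim H^1(P,k)\ge2$, so $\dim W_Q\ge2^n$ for all $n$. Thus $W$ is not finitely generated.

**The module $S$.** The group $\Gamma$ acts on $E$ by $\mathbb F_p$-affine maps. Let $X$ be the $\Gamma$-module of $\mathbb F_p$-affine functions $E\to k$, which has dimension $p+1$. Its $E$-coinvariants are $X/k=\operatorname{Hom}_{\mathbb F_p}(E,k)$. This quotient is free of rank one over $kC$ and has zero $A$-coinvariants. Hence
$$X_P=k,\qquad X_\Gamma=0.$$
In particular $X{\downarrow}_P$ is cyclic. So $S=(X{\downarrow}_P)^{\otimes\infty}$ is a cyclic, hence indecomposable, $Q$-module. It has vertex $Q$, again because the dimensions of the $S_{N_n}$ are prime to $p$.

Write $k[\Gamma/P]=k\oplus Y'$. The group $P$ fixes one point of $\Gamma/P$, and every other point has stabilizer $E$ in $P$. So $Y'{\downarrow}_P$ is $E$-projective, and since $P$ is a Sylow subgroup, so is $Y'$. Consequently
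$$X{\downarrow}_P{\uparrow}^\Gamma\cong X\oplus Y,$$
where $Y=X\otimes Y'$ is $E$-projective.

Let $U'$ be an indecomposable summand of $S{\uparrow}^G$, and choose $n$ with $U'_{N_n}\neq0$. Separate the $(n+1)$-st factor to write $G=\Gamma\times G'$, $Q=P\times Q'$ and $S=X{\downarrow}_P\otimes S'$. Then
$$S{\uparrow}^G\cong\big(X\otimes S'{\uparrow}^{G'}\big)\oplus\big(Y\otimes S'{\uparrow}^{G'}\big).$$
The first term has zero $N_n$-coinvariants, because $X_\Gamma=0$. By (L), $U'$ is a summand of the second term. So $U'$ is projective relative to the proper subgroup $E\times Q'$ of $Q$, and $Q$ is not a vertex of $U'$. ∎
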